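\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Giant memory effect in the collisional model of a confined granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kovacs-like effect in the collisional model of a confined granular gas is analyzed by means of the nonlinear Boltzmann equation, with no Sonine truncation and no assumption of a hydrodynamic regime. For every coefficient of restitution smaller than one, it is proved that a strong enough heating is always followed by a rebound of the temperature, and that the rebound is not a small effect. In the limit of very strong heating, the gas loses all the energy it has received and recovers its initial velocity distribution. The limiting Kovacs curve is derived, together with an error bound. Matching upper and lower bounds are obtained for the minimum temperature, which can be an arbitrarily small fraction of the steady one. They involve the anomalous exponent of the energy cascade of inelastic disks. In cooling experiments, by contrast, the temperature always stays between two fixed multiples of its steady value.
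\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The collisions in a granular gas dissipate energy, and the gas stays in motion only if it is driven \cite{Go03}. One way of driving it homogeneously is to vibrate a monolayer of grains enclosed between two horizontal plates \cite{OyU98}. Brito, Risso, and Soto \cite{BRyS13} proposed to describe the horizontal motion in this setup by inelastic hard disks that receive an extra speed $\Delta$ in every collision. This collisional model has a homogeneous steady state whose temperature is proportional to $\Delta^{2}$, and its kinetic theory has been developed in considerable detail \cite{BGMyB13,BMGyB14,BSyG26}.

Brey, Garc\'{\i}a de Soria, Maynar, and Buz\'{o}n \cite{BGMyB14} found that the model has a memory effect of the kind discovered by Kovacs in polymers \cite{Ko63}. The gas is prepared in the steady state with speed $\Delta_{1}$ and temperature $T_{1}$, and then it is driven with a speed $\Delta_{2}$. When the temperature reaches a value $T_{0}$, the speed is switched to the value $\Delta_{0}$ whose steady temperature is $T_{0}$. The temperature nevertheless moves away from $T_{0}$. The theory in Ref.\ \cite{BGMyB14} predicts that a gas that was cooling goes on cooling, while a gas that was being heated strongly enough starts to cool, a behavior called rebound. That theory keeps only the first Sonine coefficient $a_{2}$, takes it to be small, and assumes that the gas is in the hydrodynamic regime at the switch. It is therefore restricted to small humps. The parallel analysis of the stochastic thermostat by Prados and Trizac \cite{PyT14} is based on the same truncation.

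Large Kovacs humps were later found for active particles, where they were traced back to a separation of time scales \cite{KSyI17}, and for rough spheres, where energy is stored in the rotation \cite{LVPyS19}. Strong memory effects also occur in fluids with nonlinear drag \cite{PSyP21}. Recently, the effect has been measured in a vibrated monolayer and explained by the coupling between the horizontal and vertical temperatures \cite{VRMyG26}. The theory in these works relies on approximate descriptions, checked against simulations. Exact relations for the hump are known for linear response and linear dynamics \cite{PyB10,DLMyD26}. No controlled treatment of the Kovacs effect seems to be available for the nonlinear Boltzmann equation of the collisional model.

The aim of this paper is to give such a treatment for strong heating, at arbitrary inelasticity. The rebound is proved [Eq.\ (\ref{rebound})], the limiting form of the whole curve is obtained [Eq.\ (\ref{curve})], and its minimum is determined up to constant factors [Eq.\ (\ref{depth})]. The effect turns out to be giant, although the particles are smooth and there is only one temperature. A strong heating places the injected energy in a few fast particles, and after the switch this energy is dissipated in a cascade of collisions before the rest of the gas has time to evolve. The cascade and its exponent were identified by Ben-Naim, Machta, and Machta \cite{ByM05,BMyM05}, using a linear equation for the tail of the velocity distribution. What is added here is the connection with the Kovacs experiment and the control of the full nonlinear equation.

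The plan of the paper is the following. The model and the experiment are specified in Sec.\ \ref{s2}, where two general inequalities are also derived. Section \ref{s3} deals with the cascade, and Sec.\ \ref{s4} with the state produced by a strong heating. The Kovacs-like effect is analyzed in Sec.\ \ref{s5}, and the scope of the results is discussed in Sec.\ \ref{s6}. The existence of the solutions being used, including the steady state, is shown in the Appendix.

\section{The collisional model and the Kovacs experiment}
\label{s2}

\subsection{The kinetic equation}

Consider a dilute homogeneous gas of disks of mass $m$, diameter $\sigma$, and number density $n$, with a coefficient of normal restitution $0\leq\alpha<1$. A collision changes the velocities ${\bm v}$ and ${\bm w}$ of two disks into \cite{BRyS13}
\begin{equation}
\label{rule}
{\bm v}'={\bm v}-J{\bm e},\qquad {\bm w}'={\bm w}+J{\bm e},\qquad J=\beta g\cos\theta+\Delta .
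\end{equation}
Here $\beta=(1+\alpha)/2$, ${\bm g}={\bm v}-{\bm w}$, ${\bm e}$ is the unit vector from the first center to the second, and $\theta$ is the angle between ${\bm g}$ and ${\bm e}$. The average over the impact parameter, with weight $\frac12\cos\theta\,d\theta$ on $|\theta|<\pi/2$, is denoted by an overbar. In particular, $\overline{\cos\theta}=\pi/4$ and $\overline{\cos^{2}\theta}=2/3$.

Let $t_{0}$ be the time of the switch. All speeds are measured in units of $v_{0}=(2T_{0}/m)^{1/2}$, and the time variable is $s=2n\sigma v_{0}(t-t_{0})$. The velocity distribution $f$ is an isotropic probability measure, and angular brackets denote averages with it. The Boltzmann equation \cite{BGMyB13} is equivalent to
\begin{equation}
\label{BE}
\frac{d\langle h\rangle}{ds}=\frac12\int d{\bm v}\int d{\bm w}\, f({\bm v})f({\bm w})\,g\,\overline{\delta h}
\end{equation}
for all test functions $h$, where $\delta h=h({\bm v}')+h({\bm w}')-h({\bm v})-h({\bm w})$. Solutions are understood to have all their moments bounded on finite time intervals.

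Define $M_{q}=\langle v^{q}\rangle$ and $W=M_{2}=T/T_{0}$, and let $G_{q}$ be the average of $g^{q}$ over pairs. Since the mean velocity vanishes, $G_{2}=2W$, $M_{1}\leq G_{1}\leq2M_{1}$, and $M_{3}\leq G_{3}$. The collision rule gives
\begin{equation}
\label{gain}
\delta v^{2}=2\left[\Delta^{2}+\alpha\Delta g\cos\theta-\frac{1-\alpha^{2}}{4}g^{2}\cos^{2}\theta\right]\leq\frac{2\Delta^{2}}{1-\alpha^{2}},
\end{equation}
so that the exact energy balance is
\begin{equation}
\label{energy}
\frac{dW}{ds}=\Delta^{2}G_{1}+\frac{\pi\alpha}{2}\Delta W-\frac{1-\alpha^{2}}{6}G_{3}.
\end{equation}
Let $z$ be the positive root of $1+\pi\alpha z/4=(1-\alpha^{2})z^{2}/6$. As $G_{1}\leq(2W)^{1/2}$ and $G_{3}\geq(2W)^{3/2}$, the temperature decreases whenever $2W>z^{2}\Delta^{2}$. Hence, at constant $\Delta$,
\begin{equation}
\label{ceiling}
W(s)\leq\max\{W(0),\,z^{2}\Delta^{2}/2\}.
\end{equation}

\subsection{The experiment}

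It is shown in the Appendix that there is a steady state other than the gas at rest. One such state is fixed from now on. Rescaling it gives a steady state for every $\Delta>0$, with a constant ratio $\kappa=\Delta/W^{1/2}$. This ratio is called $\Delta^{*}_{st}$ in Ref.\ \cite{BGMyB14}.

At $s=-s_{w}$ the gas is in the steady state $f_{1}$ corresponding to $\Delta_{1}$. It is driven with $\Delta_{2}$ until $W$ equals one for the first time, which defines $s=0$, and with $\Delta_{0}=\kappa$ afterwards. The experiment is characterized by
\begin{equation}
\label{par}
\mu=\frac{\Delta_{1}}{\Delta_{0}}=\left(\frac{T_{1}}{T_{0}}\right)^{1/2},\qquad R=\kappa\,\frac{\Delta_{2}}{\Delta_{0}},
\end{equation}
so that $R$ is $\Delta_{2}$ in the present units. Except in Sec.\ \ref{s5d}, heating experiments will be considered, with
\begin{equation}
\label{range}
0<\mu<1,\qquad R\geq R_{c},
\end{equation}
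where $R_{c}\geq160$ is a large enough constant.

The letters $C$ and $c$ stand for positive constants that may change from line to line. Unless otherwise stated, they and $R_{c}$ depend only on $\alpha$ and on the chosen steady state, and not on $\mu$, $R$, or time. The notation $x=O(y)$ means $|x|\leq Cy$, and $x\asymp y$ means $cy\leq x\leq Cy$.

\subsection{Two inequalities}

If $\Delta=0$ and a particle of speed $r$ hits a particle at rest, the outgoing speeds are $Ar$ and $Br$, with
\begin{equation}
\label{AB}
A=\left[\sin^{2}\theta+(1-\beta)^{2}\cos^{2}\theta\right]^{1/2},\qquad B=\beta\cos\theta .
\end{equation}
These collisions are described by the linear operator
\begin{equation}
\label{L}
{\cal L}h(r)=r\left[\overline{h(Ar)}+\overline{h(Br)}-h(r)\right],
\end{equation}
which acts on powers as
\begin{equation}
\label{lambda}
{\cal L}r^{q}=-\lambda(q)r^{q+1},\qquad\lambda(q)=1-\overline{A^{q}}-\overline{B^{q}} .
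\end{equation}

The first inequality compares Eq.\ (\ref{BE}) with ${\cal L}$. Let $h$ be a function of the speed with $h(0)=0$ and $|dh/dr|\leq\omega(r)$, where $\omega$ is nondecreasing and $\omega(3r)\leq C\omega(r)$. Then $|h(r)|\leq r\omega(r)$. Label a colliding pair so that $w\leq v$. Writing Eq.\ (\ref{rule}) in the frame of the slower particle and using $|g-v|\leq w$, one gets
\begin{equation}
|v'-Av|\leq2w+\Delta,\qquad|w'-Bv|\leq2w+\Delta .
\end{equation}
Therefore $h(v')-h(Av)$, $h(w')-h(Bv)$, and $h(w)$ are all $O[(w+\Delta)\omega(v+\Delta)]$. Replacing the rate $g\leq2v$ by $v$ introduces an error $O[wv\omega(v)]$, and ${\cal L}h(w)$ obeys this same bound. Altogether,
\begin{equation}
\left|g\,\overline{\delta h}-{\cal L}h(v)-{\cal L}h(w)\right|\leq C(w+\Delta)\,v\,\omega(v+\Delta),
\end{equation}
and integration over pairs yields
\begin{equation}
\label{comp}
\left|\frac{d\langle h\rangle}{ds}-\langle{\cal L}h\rangle\right|\leq C(M_{1}+\Delta)\,\langle v\,\omega(v+\Delta)\rangle .
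\end{equation}
In particular, for $k\geq3$,
\begin{equation}
\label{Mk}
\frac{dM_{k}}{ds}\leq-\lambda(k)M_{k+1}+C_{k}(M_{1}+\Delta)(M_{k}+\Delta^{k-1}M_{1}).
\end{equation}

The second inequality concerns the truncated energy
\begin{equation}
P_{\Delta}=\langle\min\{v^{2},\Delta v/5\}\rangle\leq W .
\end{equation}
Again for $w\leq v$, it is $v'+w'\geq|{\bm g}-J{\bm e}|+J-2w$ and $v+w\leq g+2w$. Since $|{\bm g}-J{\bm e}|\geq g-J\cos\theta$, the change of the sum of the speeds satisfies $\delta v\geq J(1-\cos\theta)-4w$. The function $\psi=\min\{5v^{2}/\Delta,v\}$ lies between $v-\Delta/20$ and $v$. Consequently,
\begin{equation}
\overline{\delta\psi}\geq\left(1-\frac{\pi}{4}-\frac1{10}\right)\Delta+\beta\left(\frac{\pi}{4}-\frac23\right)g-4w\geq\frac{\Delta}{10}+\frac{g}{20}-4w .
\end{equation}
Using $gw\leq2vw$ in Eq.\ (\ref{BE}) gives $d\langle\psi\rangle/ds\geq(\Delta G_{1}+W)/20-4M_{1}^{2}$. As $M_{1}\leq G_{1}$, it follows that
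\begin{equation}
\label{P}
\frac{dP_{\Delta}}{ds}\geq\frac{\Delta^{2}G_{1}+\Delta W}{200}\qquad\mbox{whenever } M_{1}\leq\frac{\Delta}{160}.
\end{equation}
Splitting the average at $v=\Delta/5$ shows that $M_{1}\leq P_{\Delta}^{1/2}+5P_{\Delta}/\Delta$. The condition in Eq.\ (\ref{P}) is thus fulfilled if $P_{\Delta}\leq(\Delta/200)^{2}$, and $P_{\Delta}$ can never cross this level downwards. At constant $\Delta$ this implies, for all $s\geq0$,
\begin{equation}
\label{floor}
W(s)\geq P_{\Delta}(s)\geq\min\left\{\left(\frac{\Delta}{200}\right)^{2},\;P_{\Delta}(0)+\int_{0}^{s}ds'\,\frac{\Delta^{2}G_{1}+\Delta W}{200}\right\}.
\end{equation}

\section{The energy cascade}
\label{s3}

The operator ${\cal L}$ generates the cascade studied in Refs.\ \cite{ByM05,BMyM05}. Mathematically, it is a self-similar fragmentation, and the series and the power law obtained in this section are known in that context \cite{Fi61,ByG04}. A short derivation of the bounds needed later is included.

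The function $\lambda(q)$ is continuous and increasing, and $|\lambda(q)|\leq1$ for $q>0$. Momentum conservation gives $A+B>1$ for $\theta\neq0$, so that $\lambda(1)<0$, while $\lambda(2)=(1-\alpha^{2})/3>0$. There is then a unique exponent $\gamma$ such that
\begin{equation}
\label{gamma}
\lambda(2-\gamma)=0,\qquad0<\gamma<1 .
\end{equation}
The tail exponent of hard disks in Ref.\ \cite{BMyM05} is $5-\gamma$. For orientation, $\gamma\approx0.85$ for $\alpha=0$, $\gamma\approx0.43$ for $\alpha=0.8$, and $\gamma\rightarrow0$ in the elastic limit.

Let $N_{x}(dr)$ be the mean distribution of speeds at time $x$ in a cascade started by one particle of unit speed, i.e., $\int h\,dN_{x}=(e^{x{\cal L}}h)(1)$. It is a positive measure on $r\leq1$, where ${\cal L}$ is a bounded operator. Its moments $E_{q}(x)$ obey $dE_{q}/dx=-\lambda(q)E_{q+1}$, with $E_{q}(0)=1$. The fraction of the energy that survives at time $x$ is therefore the entire function
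\begin{equation}
\label{E}
E(x)\equiv E_{2}(x)=1+\sum_{k=1}^{\infty}\frac{(-x)^{k}}{k!}\,\lambda(2)\lambda(3)\cdots\lambda(k+1).
\end{equation}

By Eq.\ (\ref{gamma}), $E_{2-\gamma}=1$, so that $r^{2-\gamma}N_{x}$ is a probability measure. For $p=q-2+\gamma>0$, Jensen's inequality for this measure gives $E_{q+1}\geq E_{q}^{1+1/p}$, and integration leads to $E_{q}\leq[1+\lambda(q)x/p]^{-p}$. Moreover, $E_{1-\gamma}=1-\lambda(1-\gamma)x\leq1+x$, and Jensen's inequality gives $E\geq E_{1-\gamma}^{-\gamma}$. Thus
\begin{equation}
\label{Ebounds}
(1+x)^{-\gamma}\leq E(x)\leq\left[1+\frac{(1-\alpha^{2})x}{3\gamma}\right]^{-\gamma},\qquad\left|\frac{dE}{dx}\right|\leq C(1+x)^{-1-\gamma}.
\end{equation}

For a cascade started with speed $r$, the mean sum of the squared speeds after a time $\tau$ is
\begin{equation}
\label{h}
h_{\tau}(r)=r^{2}E(r\tau).
\end{equation}
Equations (\ref{lambda}), (\ref{E}), and (\ref{Ebounds}) show that
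\begin{equation}
\label{hprop}
\frac{\partial h_{\tau}}{\partial\tau}={\cal L}h_{\tau},\qquad\left|\frac{\partial h_{\tau}}{\partial r}\right|\leq\omega_{\tau}(r)\equiv Cr(1+r\tau)^{-\gamma},\qquad r\omega_{\tau}(r)\asymp h_{\tau}(r).
\end{equation}
The function $\omega_{\tau}$ is increasing because $\gamma<1$, while $\omega_{\tau}(r)/r$ is nonincreasing. Hence $\omega_{\tau}(3r)\leq3\omega_{\tau}(r)$ and $\omega_{\tau}(r+\Delta)\leq\omega_{\tau}(r)+C\Delta$, and Eq.\ (\ref{comp}) applies to $h_{\tau}$ uniformly in $\tau$.

\section{The velocity distribution after a strong heating}
\label{s4}

The collision frequency $\nu({\bm v},s)=\int d{\bm w}\,f({\bm w},s)g$ is at most $v+M_{1}$. The particles that have not collided since the start of the experiment have the distribution $f_{u}=f_{1}\exp(-\int_{-s_{w}}^{s}\nu\,ds')$. Write
\begin{equation}
\label{split}
f=f_{u}+f_{c},\qquad f_{1}=f_{u}+f_{l}.
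\end{equation}
The nonnegative distributions $f_{c}$ and $f_{l}$ give the present and the original velocities of the particles that have collided. They have the same weight $\eta$, and $d\eta/ds=\int d{\bm v}\,\nu f_{u}\leq G_{1}$, so that
\begin{equation}
\eta(s)\leq I(s)\equiv\int_{-s_{w}}^{s}ds'\,G_{1}.
\end{equation}
Quantities computed with a distribution other than $f$ will be indicated by square brackets.

Since the shape of $f_{1}$ is fixed, there are constants $c_{0}>0$ and $0<\eta_{0}\leq1/2$ such that a fraction at least $2\eta_{0}$ of its particles have $v\geq c_{0}\mu$. It follows that
\begin{equation}
\label{bulk}
\int_{v\geq c_{0}\mu}d{\bm v}\,f\geq\eta_{0}\quad\mbox{and}\quad G_{1}\geq M_{1}\geq c\mu,\qquad\mbox{as long as } I(s)\leq\eta_{0}.
\end{equation}
Under the same condition, the bound $f_{l}\leq f_{1}\int\nu\,ds'$ gives
\begin{equation}
\label{lost}
M_{k}[f_{l}]\leq C\mu^{k}\int_{-s_{w}}^{s}ds'\,(\mu+M_{1})\leq CI(s),\qquad k=2,3 .
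\end{equation}

During the heating it is $M_{1}\leq W^{1/2}\leq1\leq R/160$, and Eq.\ (\ref{P}) holds with $\Delta=R$. Then $P_{R}\leq W$ grows at least exponentially, and the waiting time $s_{w}$ is finite. With $I_{0}=I(0)$, integration of Eq.\ (\ref{P}) gives
\begin{equation}
\label{intP}
\frac{1}{200}\left(R^{2}I_{0}+R\int_{-s_{w}}^{0}ds\,W\right)\leq P_{R}[f_{c}]-P_{R}[f_{l}]\leq W[f_{c}]=1-\mu^{2}+W[f_{l}],
\end{equation}
where $f_{c}$ and $f_{l}$ are taken at $s=0$. As $W[f_{c}]\leq1$, it is $I_{0}\leq200/R^{2}\leq\eta_{0}/2$ if $R_{c}$ is large. Equation (\ref{lost}) can then be used, and the term $W[f_{l}]\leq CI_{0}$ is absorbed in the left hand side. In the opposite direction, Eq.\ (\ref{gain}) implies $1-\mu^{2}\leq R^{2}I_{0}/(1-\alpha^{2})$. Therefore,
\begin{equation}
\label{I0}
I_{0}\asymp\frac{1-\mu^{2}}{R^{2}},\qquad W[f_{c}]\asymp1-\mu^{2},\qquad s_{w}\leq\frac{C}{\mu R^{2}},
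\end{equation}
the last bound following from $G_{1}\geq c\mu$.

The injected energy is thus carried by a fraction $O(R^{-2})$ of the particles. H\"{o}lder's inequality gives $M_{1}[f_{c}]^{2}\leq\eta W[f_{c}]$, $M_{3}[f_{c}]^{2}\geq W[f_{c}]^{3}/\eta$, and $M_{4}[f_{c}]\geq W[f_{c}]^{2}/\eta$. At the switch, then,
\begin{equation}
\label{holder}
M_{1}\leq\mu+\frac{C}{R},\qquad M_{3}[f_{c}]\geq c(1-\mu^{2})R,\qquad a_{2}\equiv\frac{M_{4}}{2}-1\geq c(1-\mu^{2})R^{2}-1 .
\end{equation}
The last relation shows that a theory based on small $a_{2}$ cannot describe this state when $R\rightarrow\infty$ at fixed $\mu$.

Upper bounds on $M_{3}$ are also needed. Integrating Eq.\ (\ref{energy}) over the heating and using Eq.\ (\ref{intP}) shows that $\int M_{3}\,ds\leq\int G_{3}\,ds\leq C$. Then Eq.\ (\ref{Mk}) gives $M_{3}\leq M_{3}[f_{1}]+CR\int(M_{3}+R^{2}G_{1})\,ds$. Taking into account the bound on $s_{w}$, one finds
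\begin{equation}
\label{X}
\max_{-s_{w}\leq s\leq0}M_{3}\leq CR,\qquad X\equiv\int_{-s_{w}}^{0}ds\,(RW+M_{3})\leq C\min\left\{1,\frac{1}{\mu R}\right\}.
\end{equation}

The quantity that will control the evolution after the switch is
\begin{equation}
U(\tau)=\int d{\bm v}\,f({\bm v},0)\,h_{\tau}(v).
\end{equation}
In a collision with $\Delta=R$, both outgoing speeds differ from $R$ by at most $2(v+w)$. Equation (\ref{hprop}) and the monotonicity of $\omega_{\tau}$ imply
\begin{equation}
|\delta h_{\tau}-2h_{\tau}(R)|\leq C(v+w)\,\omega_{\tau}(R+2v+2w)\leq C(v+w)(R+v+w)E(R\tau).
\end{equation}
Substitution into Eq.\ (\ref{BE}) and integration over the heating give
\[
U(\tau)=\int d{\bm v}\,f_{1}h_{\tau}+E(R\tau)\left[R^{2}I_{0}+O(X)\right].
\]
For $\tau=0$ this reads $R^{2}I_{0}=1-\mu^{2}+O(X)$. Since $1-x\leq E(x)\leq1$, it follows that
\begin{equation}
\label{U}
U(\tau)=\mu^{2}+O(\mu^{3}\tau)+E(R\tau)\left[1-\mu^{2}+O(X)\right].
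\end{equation}
When $\mu R$ is small, this is only useful as an upper bound. To get a lower one, note that $v^{2}f({\bm v},0)$ is a probability measure with mean speed $M_{3}\leq CR$. Equation (\ref{Ebounds}) and Jensen's inequality then give $U(\tau)\geq(1+CR\tau)^{-\gamma}$. In addition, Eq.\ (\ref{bulk}) gives $U(\tau)\geq c\mu^{2}$ for $\tau\leq1$. Hence
\begin{equation}
\label{U2}
U(\tau)\asymp\mu^{2}+(1+R\tau)^{-\gamma},\qquad0\leq\tau\leq1 .
\end{equation}

\section{The Kovacs-like effect beyond the Sonine approximation}
\label{s5}

\subsection{The rebound}

Subtract from Eq.\ (\ref{energy}), evaluated just after the switch, the steady energy balance of $f_{1}$, for which $\Delta=\kappa\mu$ and $W=\mu^{2}$. The result is
\begin{equation}
\label{slope}
\left.\frac{dW}{ds}\right|_{0^{+}}=\kappa^{2}\left(G_{1}-\mu^{2}G_{1}[f_{1}]\right)+\frac{\pi\alpha\kappa}{2}(1-\mu^{3})-\frac{1-\alpha^{2}}{6}\left(G_{3}-G_{3}[f_{1}]\right).
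\end{equation}
Let $G_{q}[\cdot,\cdot]$ be the bilinear form associated with $G_{q}$. Using Eqs.\ (\ref{split}), (\ref{lost}), and (\ref{I0}), together with $\eta\leq1/2$ and $v^{3}/4-w^{3}\leq g^{3}\leq4(v^{3}+w^{3})$, one has
\begin{eqnarray}
G_{1}-G_{1}[f_{1}]&\leq&2G_{1}[f_{c},f]\leq2\left(W[f_{c}]+2\eta\right)\leq C(1-\mu^{2}),\\
G_{3}-G_{3}[f_{1}]&\geq&2G_{3}[f_{c},f_{u}]-2G_{3}[f_{l},f_{1}]\geq\tfrac14M_{3}[f_{c}]-CI_{0}.
\end{eqnarray}
By Eq.\ (\ref{holder}), the right hand side of Eq.\ (\ref{slope}) is then at most $(C-cR)(1-\mu^{2})$. For large enough $R_{c}$, and in the original variables,
\begin{equation}
\label{rebound}
\left.\frac{dT}{dt}\right|_{t_{0}^{+}}\leq-c\,n\sigma\Delta_{2}\,(T_{0}-T_{1})<0 .
\end{equation}
The rebound predicted in Ref.\ \cite{BGMyB14} is therefore an exact property of the Boltzmann equation in the whole range (\ref{range}). The threshold $R_{c}$ is the same for all initial temperatures, whether or not the gas had time to become hydrodynamic.

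\subsection{Time evolution of the temperature}

After the switch $\Delta=\kappa$, and Eq.\ (\ref{ceiling}) gives $M_{1}^{2}\leq W\leq C$. Fix $0<s\leq1$ and define, for $0\leq s'\leq s$,
\begin{equation}
\Phi(s')=\int d{\bm v}\,f({\bm v},s')\,h_{s-s'}(v).
\end{equation}
This function goes from $\Phi(0)=U(s)$ to $\Phi(s)=W(s)$. By Eq.\ (\ref{hprop}), the explicit time dependence of $h$ cancels the term $\langle{\cal L}h\rangle$ in Eq.\ (\ref{comp}), and there remains $|d\Phi/ds'|\leq C(\Phi+M_{1})$. Gronwall's lemma gives
\begin{equation}
\label{gron}
|W(s)-U(s)|\leq C\left[sU(s)+Q(s)\right],\qquad Q(s)\equiv\int_{0}^{s}ds'\,M_{1}.
\end{equation}

To estimate $Q$, note that $\delta v\leq2J\leq2(g+\kappa)$. Then $dM_{1}/ds\leq2W+2\kappa M_{1}\leq C(U+Q+M_{1})$, and Gronwall's lemma for $M_{1}+Q$ gives $M_{1}(s)\leq C[M_{1}(0)+\int_{0}^{s}U\,ds']$. As $\gamma<1$, Eq.\ (\ref{U2}) implies $\int_{0}^{s}U\,ds'\leq CsU(s)$ and also $1/R\leq CU(s)$. With the bound on $M_{1}(0)$ in Eq.\ (\ref{holder}), Eq.\ (\ref{gron}) becomes
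\begin{equation}
\label{WU}
|W(s)-U(s)|\leq Cs\left[U(s)+\mu\right],\qquad0\leq s\leq1 .
\end{equation}
Combining this with Eqs.\ (\ref{X}) and (\ref{U}) yields
\begin{equation}
\label{short}
W(s)=\mu^{2}+(1-\mu^{2})E(Rs)+O\left(s+\frac{1}{\mu R}\right),\qquad0\leq s\leq1 .
\end{equation}

To continue the curve to later times, fix $\mu$ and a final time $S$. In the rest of this subsection the constants may depend on both. Let $\varepsilon=R^{-\gamma/(1+\gamma)}$, so that $E(R\varepsilon)\leq C\varepsilon$ and $1/R\leq\varepsilon$. At $s=\varepsilon$, Eq.\ (\ref{short}) gives $W=\mu^{2}+O(\varepsilon)$. Moreover, $I(\varepsilon)\leq I_{0}+C\varepsilon=O(\varepsilon)$, which is below $\eta_{0}$ for large $R$. In the norm $\|F\|=\int d{\bm v}\,(1+v^{2})|F|$, Eqs.\ (\ref{split}) and (\ref{lost}) then lead to
\begin{equation}
\label{recall}
\|f(\varepsilon)-f_{1}\|\leq\|f_{c}\|+\|f_{l}\|=2\eta+W-\mu^{2}+2W[f_{l}]\leq C\varepsilon .
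\end{equation}
In other words, the whole velocity distribution comes back to the one the gas had before being heated.

Let $f_{d}(s)$ be the direct relaxation, i.e., the solution that starts from $f_{1}$ at $s=0$ with $\Delta=\Delta_{0}$, and let $T_{d}=T_{0}W_{d}$ be its temperature. It does not depend on $R$. By Eqs.\ (\ref{energy}) and (\ref{ceiling}), $\int_{0}^{S}M_{3}\,ds\leq C$ both for $f$ and for $f_{d}$. The stability estimate (\ref{stab}) in the Appendix and Eq.\ (\ref{recall}) therefore give $\|f(s)-f_{d}(s-\varepsilon)\|\leq C\varepsilon$ for $\varepsilon\leq s\leq S$.

Since $dW_{d}/ds$ is bounded on $[0,S]$, it follows that $W=W_{d}+O(\varepsilon)$ for $\varepsilon\leq s\leq S$, where also $E(Rs)=O(\varepsilon)$. For $s\leq\varepsilon$, it is $W_{d}=\mu^{2}+O(\varepsilon)$ and Eq.\ (\ref{short}) applies. Both ranges are covered by the formula
\begin{equation}
\label{curve}
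T(t)=T_{d}(t)+(T_{0}-T_{1})\,E\left[2n\sigma\Delta_{2}(t-t_{0})\right]+T_{0}\,O\left[\left(\frac{\Delta_{0}}{\Delta_{2}}\right)^{\gamma/(1+\gamma)}\right],
\end{equation}
which holds for $\Delta_{2}\rightarrow\infty$ at fixed $\Delta_{1}$ and $\Delta_{0}$, uniformly on bounded intervals of $t-t_{0}\geq0$.

The temperature first falls from $T_{0}$ to $T_{1}$ along the curve given by Eq.\ (\ref{E}), which depends only on $\alpha$ and has an algebraic tail. Afterwards, it evolves as if the heating had never taken place. In this limit the drop equals the entire difference $T_{0}-T_{1}$, for any $\alpha<1$.

\subsection{The minimum temperature}

Consider now the whole range (\ref{range}), with constants again independent of $\mu$. Choose a constant $0<s_{1}\leq1$ so small that $I(s_{1})\leq\eta_{0}$ and that the factor $Cs$ in Eq.\ (\ref{WU}) is at most $1/2$ for $s\leq s_{1}$. In that interval, $U/2-C\mu s\leq W\leq3U/2+C\mu s$.

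On the other hand, Eq.\ (\ref{bulk}) gives $P_{\kappa}(0)\geq c\mu^{2}$ and $G_{1}\geq c\mu$, and Eq.\ (\ref{floor}) then implies $W\geq c(\mu^{2}+\mu s)$. Adding a large enough multiple of this inequality to the previous lower bound removes its negative term. With Eq.\ (\ref{U2}), the conclusion is
\begin{equation}
\label{two}
W(s)\asymp\mu^{2}+\mu s+(1+Rs)^{-\gamma},\qquad0\leq s\leq s_{1}.
\end{equation}
For all later times, keeping only the interval $[0,s_{1}]$ in the integral of Eq.\ (\ref{floor}) gives
\begin{equation}
\label{late}
W(s)\geq c\,(\mu+R^{-\gamma}),\qquad s\geq s_{1}.
\end{equation}

It remains to minimize. Define $s_{m}=(\mu R^{\gamma})^{-1/(1+\gamma)}$, for which $Rs_{m}\geq1$ and
\begin{equation}
\mu s_{m}=(Rs_{m})^{-\gamma}=(\mu/R)^{\gamma/(1+\gamma)}\equiv D .
\end{equation}
For $s\leq1$, the sum $\mu s+(1+Rs)^{-\gamma}$ is at least $(2R)^{-\gamma}$. It is also at least $D/2$, by its first term if $s\geq s_{m}$ and by the second one otherwise. At $s=\min\{s_{m},s_{1}\}$ it is at most $C(D+R^{-\gamma})$. Finally, $D$ is a weighted geometric mean of $\mu$ and $R^{-\gamma}$, so that the right hand side of Eq.\ (\ref{late}) is at least $c(\mu^{2}+D+R^{-\gamma})$.

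The lowest temperature, $T_{\min}=\inf_{t\geq t_{0}}T(t)$, is therefore given by
\begin{equation}
\label{depth}
\frac{T_{\min}}{T_{0}}\asymp\left(\frac{\Delta_{1}}{\Delta_{0}}\right)^{2}+\left(\frac{\Delta_{1}}{\Delta_{2}}\right)^{\gamma/(1+\gamma)}+\left(\frac{\Delta_{0}}{\Delta_{2}}\right)^{\gamma},
\end{equation}
uniformly in the range (\ref{range}). The bounds are two-sided, and so the three exponents are exact. In particular, $T_{\min}/T_{0}$ can be made as small as desired.

Each term dominates in a different regime. For $\mu>R^{-\gamma/(2+\gamma)}$ the fall is stopped by the initial temperature. For $R^{-\gamma}<\mu<R^{-\gamma/(2+\gamma)}$ it is stopped by the new heating of the slow particles. For $\mu<R^{-\gamma}$ the depth does not depend, up to constants, on the initial temperature, and it is set by the energy left when the cascade reaches speeds of order $\Delta_{0}$.

\subsection{Cooling experiments}
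\label{s5d}

Suppose instead that $0\leq\Delta_{2}<\Delta_{0}<\Delta_{1}$, and that the switch is made when the temperature first falls to $T_{0}$. Before the switch $W\geq1$, and hence $M_{1}+\Delta_{2}\leq CW^{1/2}$. Equation (\ref{Mk}) and $M_{4}\geq M_{3}^{2}/W$ give $dM_{3}/ds\leq-\lambda(3)M_{3}^{2}/W+CW^{1/2}M_{3}$. Equation (\ref{energy}) and $g\leq v+w$ give $dW/ds\geq-\lambda(2)(M_{3}+3W^{3/2})$. The ratio $Y=M_{3}/W^{3/2}$ thus obeys
\begin{equation}
\frac{dY}{ds}\leq W^{1/2}Y\left\{C-\left[\lambda(3)-\tfrac32\lambda(2)\right]Y\right\}.
\end{equation}
The square bracket is positive. Indeed, convexity gives $A^{3}\leq\sin^{2}\theta+(1-\beta)^{3}\cos^{2}\theta$, and $B^{3}<\beta^{3}\cos^{2}\theta$ for $\theta\neq0$, so that $\lambda(3)>2\beta(1-\beta)=3\lambda(2)/2$.

The initial value of $Y$ is that of the steady state, and it follows that $M_{3}\leq C$ at the switch. For any $L\geq\kappa/5$, it is $v^{2}\leq(5L/\kappa)\min\{v^{2},\kappa v/5\}+v^{3}/L$. Averaging with a constant $L\geq2M_{3}$ shows that $P_{\kappa}(0)\geq c$. Equations (\ref{ceiling}) and (\ref{floor}) now yield
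\begin{equation}
\label{cool}
cT_{0}\leq T(t)\leq CT_{0},\qquad t\geq t_{0},
\end{equation}
with constants independent of $\Delta_{1}$ and $\Delta_{2}$. The upper bound holds for heating experiments as well. The temperature can therefore depart from $T_{0}$ by an unbounded factor only after a heating, and only downwards.

\section{Concluding remarks}
\label{s6}

The Kovacs-like effect in the collisional model has been studied directly from the Boltzmann equation. For strong heating, the rebound found in the first Sonine approximation \cite{BGMyB14} has been proved, and it has been shown to grow into a complete return to the initial state, Eqs.\ (\ref{recall}) and (\ref{curve}). Its depth is given by Eq.\ (\ref{depth}). The memory is stored in a small population of fast particles, which a weak deformation of a Gaussian cannot represent. As in Ref.\ \cite{KSyI17}, the giant effect goes with a separation of time scales, here between the collision times of the fast particles and of the thermal ones.

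Some questions are not answered by this analysis. The constants have not been optimized, and they are not uniform in the elastic limit. In particular, $R_{c}$ is a sufficient threshold, far above the onset of the rebound reported in Ref.\ \cite{BGMyB14}. For moderate heating and for cooling, the sign of the hump still rests on the Sonine theory and the simulations of that work. The uniqueness of the steady state and the convergence to it at long times have been neither proved nor used.

The results refer to the model in the Boltzmann limit. Equation (\ref{I0}) indicates that a particle simulation would need many more than $R^{2}$ particles to display them. In a real monolayer, the energy reaches the horizontal motion through the vertical one, and no rebound was found in Ref.\ \cite{VRMyG26}. The cascade itself, however, only requires inelastic collisions. It seems then plausible that a similar effect occurs in granular gases heated by rare and violent impulses, such as those considered in Ref.\ \cite{BMyM05}.

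\appendix*

\section{Solutions of the Boltzmann equation and the steady state}

The arguments below adapt standard ones for the homogeneous Boltzmann equation \cite{MyW99,GPyV04}. Here $\Delta$ is fixed, and the constants may depend on it.

Let $f$ and $\tilde f$ be two solutions, $F=f-\tilde f$, and $\Sigma=f+\tilde f$. The difference $F$ obeys Eq.\ (\ref{BE}) with $f({\bm v})f({\bm w})$ replaced by $F({\bm v})\Sigma({\bm w})$. Take $h=b\,{\rm sgn}F$, with $b=1+v^{2}$. By Eq.\ (\ref{gain}),
\begin{equation}
F({\bm v})\,\delta h\leq|F({\bm v})|\left[b(v')+b(w')-b(v)+b(w)\right]\leq C|F({\bm v})|\,b(w).
\end{equation}
As $g\leq(1+v)(1+w)$, this gives $d\|F\|/ds\leq C(1+M_{3}[\Sigma])\|F\|$, and hence
\begin{equation}
\label{stab}
\|F(s)\|\leq\|F(0)\|\exp\left\{C\int_{0}^{s}ds'\left(1+M_{3}[f]+M_{3}[\tilde f]\right)\right\}.
\end{equation}
In particular, solutions are unique.

To construct a solution for an initial distribution with finite moments, replace the rate $g$ by $\min\{g,\Lambda\}$. The resulting equation has bounded rates and is solved by iteration. Equation (\ref{gain}) gives $dW/ds\leq CW^{1/2}$ and, for integer $j\geq2$,
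\begin{equation}
\delta v^{2j}\leq(v^{2}+w^{2}+C)^{j}-v^{2j}-w^{2j}.
\end{equation}
Thus $dM_{2j}/ds$ is bounded by a linear combination of products $M_{k}M_{l}$, with $k,l\leq2j-1$ and $k+l\leq2j+1$. Each product is at most $(1+W)(1+M_{2j})$. This is immediate if $k\leq2$ or $l\leq2$, and otherwise it follows from H\"{o}lder's inequality in the form $M_{k}M_{l}\leq WM_{k+l-2}$.

All the moments are then bounded on finite intervals, uniformly in $\Lambda$, and the averages of bounded test functions are equicontinuous in time. A subsequence converges weakly as $\Lambda\rightarrow\infty$. The limit solves Eq.\ (\ref{BE}), since $g\,\overline{\delta h}$ is continuous and polynomially bounded when $h$ is. The same compactness argument, together with uniqueness, shows that the solution is a weakly continuous function of the initial distribution on any set where each moment is bounded.

Finally, take $\Delta>0$ and let ${\cal K}$ be the set of isotropic probability measures with
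\begin{equation}
W\leq z^{2}\Delta^{2}/2,\qquad P_{\Delta}\geq(\Delta/200)^{2},\qquad M_{k}\leq K_{k}\quad(k=3,4,\ldots).
\end{equation}
The dynamics preserves the first two conditions, by Eqs.\ (\ref{ceiling}) and (\ref{floor}). It also preserves the others if the constants $K_{k}\geq\Delta^{k}$ are large enough, because Eq.\ (\ref{Mk}) gives $dM_{k}/ds\leq-\lambda(k)M_{k}^{1+1/k}+C_{k}(1+M_{k})$. The set ${\cal K}$ is convex and weakly compact. It is not empty, since $z^{2}\geq6$ and so it contains the distribution in which all the speeds equal $\Delta$.

By the Schauder-Tychonoff theorem, the evolution over a time $2^{-j}$ has fixed points in ${\cal K}$ for every $j$. These sets of fixed points are compact and nested, and therefore they have a common element, which is stationary by continuity in time. It is not the gas at rest, because $P_{\Delta}>0$.

\end{document}
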